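\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\newcommand\C{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\Fat{\mathcal{F}}
\newcommand\X{\mathcal{X}}
\newcommand\dist{\operatorname{dist}}
\newcommand\qfor{\quad\text{for }}

\begin{document}

\title[The interior of the Julia set of a H\'enon map]{The interior of the Julia set of a transcendental H\'enon map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Julia set of an entire function is either the whole plane or nowhere dense. Arosio, Benini, Forn{\ae}ss and Peters asked whether this dichotomy extends to transcendental H\'enon maps of $\C^2$. We show that it does not.

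For every Jacobian $\delta \ne 1$ with $|\delta| \geq 1$, we construct a transcendental H\'enon map whose Julia set has non-empty interior and whose Fatou set is non-empty. When $|\delta|>1$ the Fatou set is a single invariant domain, biholomorphic to the bidisc.

We also show that if the Julia set has interior, then the backward iterates are normal on the Fatou set and every Fatou component is Kobayashi hyperbolic. The dichotomy therefore holds for dissipative maps with a recurrent Fatou component. Our main tool for this is a blowing-up property, obtained by adapting a method of Nicks and Sixsmith from quasiregular dynamics.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Background}
A \emph{transcendental H\'enon map} is an automorphism of $\C^2$ of the form
$$
F(z,w) = (f(z) - \delta w, z),
$$
where $f$ is a transcendental entire function and $\delta \in \C\setminus\{0\}$. The Jacobian determinant of $F$ is $\delta$. Arosio, Benini, Forn{\ae}ss and Peters \cite{ABFP1,ABFP2,ABFP3} developed the iteration theory of these maps, as a bridge between transcendental dynamics in one variable and polynomial dynamics in two.

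As in \cite{ABFP1}, the \emph{Fatou set} $\Fat(F)$ consists of the points near which the iterates $(F^n)_{n\geq 0}$, regarded as maps into $\PP^2$, form a normal family. Its complement is the \emph{Julia set} $J(F)$. Both sets are invariant under $F$ and $F^{-1}$. We define $\Fat(F^{-1})$ and $J(F^{-1})$ in the same way.

A basic consequence of Montel's theorem is that the Julia set of an entire function of one variable is either $\C$ or nowhere dense; see \cite{Bsurvey}. The forward Julia set of a polynomial H\'enon map is the boundary of a closed set \cite{BS1}, and so is always nowhere dense. For transcendental H\'enon maps, it is shown in \cite{ABFP2} that $J(F)$ is non-empty and perfect, and that it can equal $\C^2$. The introduction to that paper leaves open the question whether $J(F)$ must be either $\C^2$ or nowhere dense. The purpose of this paper is to answer that question.

\subsection{The Julia set}
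Our principal result is that the answer is negative. A number $\delta$ of modulus one is \emph{Diophantine} if there are $c,\nu>0$ such that $|\delta^j-1| \geq cj^{-\nu}$, for $j\in\N$.

\begin{theorem}\label{theo:main}
Suppose that $|\delta|\geq 1$ and $\delta\ne 1$. Then there is a transcendental H\'enon map $F$ with Jacobian $\delta$ such that $J(F)$ has non-empty interior and $J(F)\ne\C^2$. Moreover, $F$ can be chosen so that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $|\delta|>1$, then $\Fat(F)$ is a single invariant domain, biholomorphic to the bidisc.\label{maina}
\item If $|\delta|=1$, then $F$ has a bounded wandering Fatou component. If $\delta$ is also Diophantine, then $F$ has a fixed point near which it is holomorphically conjugate to a unitary linear map.\label{mainb}
\end{enumerate}
\end{theorem}

\begin{remarks}\mbox{}
\begin{enumerate}
\item The proof of \ref{maina} locates the Fatou set. For example, if $\delta<-1$, then it lies within a bounded distance of a product of two sectors, whose opening can be made as small as we please.
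\item Invariant components on which $F$ is conjugate to $(z,w)\mapsto(-\delta w,z)$ were studied in \cite{BSZ,BBS}, and the component in \ref{maina} is of this kind. The new feature is that it is the entire Fatou set and is not dense. To achieve this we use a category argument, in the spirit of \cite{FS,PVW} and of the approximation scheme in \cite[Section~4]{ABFP2}.
\end{enumerate}
\end{remarks}

\subsection{The Fatou set}
The Fatou components in Theorem~\ref{theo:main} are quite unlike attracting basins, which are biholomorphic to $\C^2$. Our second result shows that this is forced.

\begin{theorem}\label{theo:F}
Suppose that $F$ is a transcendental H\'enon map, and that $J(F)$ has non-empty interior. Then $\Fat(F)\subset\Fat(F^{-1})$, and every component of $\Fat(F)$ is Kobayashi hyperbolic.
\end{theorem}

A periodic Fatou component is \emph{recurrent} if it contains a point whose orbit accumulates in the component.

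\begin{corollary}\label{corr:dich}
Suppose that $F$ is a transcendental H\'enon map whose Fatou set contains a non-constant entire curve. Then $J(F)$ is nowhere dense. This applies if $|\delta|<1$ and $F$ has a recurrent Fatou component, and in particular if $F$ has an attracting cycle.
\end{corollary}

\begin{remarks}\mbox{}
\begin{enumerate}
\item By Theorem~\ref{theo:main}\ref{mainb}, a recurrent component does not force $J(F)$ to be nowhere dense when $|\delta|=1$.
\item We do not know whether counterexamples also exist with $\delta=1$, or with $|\delta|<1$. Corollary~\ref{corr:dich} shows that a counterexample of the second kind could have no attracting cycles.
\end{enumerate}
\end{remarks}

\subsection{The blowing-up property}
In one variable, the forward orbit of an open set that meets the Julia set omits at most one point. The following substitute is the key to Theorem~\ref{theo:F}. For polynomial H\'enon maps the corresponding statement follows from the work of Bedford and Smillie \cite{BS1,BS2}, which relies on Green functions that are not available here.

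\begin{theorem}\label{theo:blow}
Suppose that $F$ is a transcendental H\'enon map, and that $U^+$ and $U^-$ are open sets that meet $J(F)$ and $J(F^{-1})$ respectively. Then $F^n(U^+)$ meets $U^-$ for infinitely many $n\in\N$.
\end{theorem}

The proof adapts the method that Nicks and Sixsmith \cite{NS} used for quasiregular maps of punctured space, where Montel's theorem cannot be applied to the iterates. They obtain a blowing-up property by covering rings at every large scale. They also detect the Julia set by comparing two orbits, one of which grows like an iterated maximum modulus while the other lags a step behind. We use both ideas, with Harnack's inequality in place of their modulus estimates. The division into two cases in the last step, and the use of graphs over discs, follow \cite{BN} and \cite{ABFP3}; the latter credits its case distinction to Wendt.

A second notion of normality is considered in \cite{ABFP1}. A family is \emph{$\widehat{\C^2}$-normal} if every sequence in it has a subsequence that converges locally uniformly, either to a holomorphic map into $\C^2$ or to infinity. For general automorphisms the two notions give different Julia sets \cite[Section~2]{ABFP1}. The next result shows that Theorem~\ref{theo:main} answers the question for both.

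\begin{corollary}\label{corr:same}
Suppose that $F$ is a transcendental H\'enon map. Then $\Fat(F)$ is the set of points near which the iterates of $F$ are $\widehat{\C^2}$-normal.
\end{corollary}

\subsection{Structure of this paper}
Section~\ref{section:defs} fixes notation and collects the one-variable results that we need. In Section~\ref{section:growth} we study the growth of the iterates, and in Section~\ref{section:blow} we use this to prove Theorem~\ref{theo:blow}. Theorem~\ref{theo:F} and the two corollaries are deduced in Section~\ref{section:F}. Section~\ref{section:main} contains the proof of Theorem~\ref{theo:main}.

\section{Definitions and background results}\label{section:defs}
\subsection{Orbits and the maximum modulus}
We write $\|(z,w)\| := \max\{|z|,|w|\}$. The open disc with centre $a$ and radius $r$ is $D(a,r)$, and $\D:=D(0,1)$. We denote by $B_t$ the open Euclidean ball of radius $t$ about the origin in $\C$ or $\C^2$. We often pass to subsequences without changing notation.

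For $n\in\Z$, define entire functions $z_n$ on $\C^2$ by $F^n(p) = (z_n(p),z_{n-1}(p))$. Then
\begin{equation}\label{rec}
z_{n+1}+\delta z_{n-1} = f(z_n), \qfor n\in\Z.
\end{equation}
Since $F^n$ is an automorphism, $dz_n$ never vanishes, and so $z_n$ is an open map.

Let $\sigma(z,w):=(w,z)$. Then $\widetilde F := \sigma\circ F^{-1}\circ\sigma$ is the transcendental H\'enon map with $f/\delta$ and $1/\delta$ in place of $f$ and $\delta$. Its coordinate functions satisfy $\tilde z_n\circ\sigma = z_{-1-n}$. Thus every result about forward orbits has a counterpart for backward orbits.

Let $M(r):=\max_{|z|=r}|f(z)|$. Recall that $\log M(r)$ is convex in $\log r$, and that $\log M(r)/\log r\to\infty$ as $r\to\infty$. It follows that $M(tr)/M(r)\to\infty$ for each $t>1$, and that we can fix $R_0\geq 2$ such that
\begin{equation}\label{Mgrows}
M(r)\geq r \quad\text{and}\quad M(tr)\geq t^{10}M(r), \qfor r\geq R_0,\ t\geq 1.
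\end{equation}
Set $\kappa:=\max\{|\delta|,1/|\delta|\}$ and $\mu(r):=2\kappa M(r)$, and write $\mu^j$ for the $j$th iterate of $\mu$. By \eqref{rec},
\begin{equation}\label{upper}
\|F^{\pm j}(p)\|\leq\mu^j(r), \qfor j\geq 0,\ r\geq R_0,\ \|p\|\leq r.
\end{equation}

\subsection{Covering results}
We begin with a crude form of a classical lemma of Bohr; compare \cite{Hayman}.

\begin{lemma}\label{lemm:bohr}
There is an absolute constant $C>0$ with the following property. Suppose that $0<t<t'\leq 1$, that $r>0$, and that $u$ is holomorphic in $B_{t'}$. Suppose also that there are $s_0,s_1\in\overline{B_t}$ with $|u(s_0)|\leq r$ and $|u(s_1)|>(t'-t)^{-C}r$. Then $u(B_{t'})$ contains a circle about the origin of radius at least $r$.
\end{lemma}
\begin{proof}
Suppose that the image contains no such circle. Take $s\in B_{t'}$ and put $\rho:=\max\{r,|u(s)|\}$. Then $u$ omits values $a$ and $b$ with $|a|=2\rho$ and $|b|=4\rho$. The function $(u-a)/(b-a)$ omits $0$ and $1$, and has modulus at most $3/2$ at $s$. By Schottky's theorem and Cauchy's estimate, $|\nabla u(s)|\leq C'\rho/(t'-|s|)$, where $C'$ is absolute.

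Now integrate the derivative of $\log\max\{r,|u|\}$ along the segments $[s_0,0]$ and $[0,s_1]$. This gives $|u(s_1)|\leq (t'-t)^{-2C'}r$, so we can take $C=2C'$.
\end{proof}

We call a sequence $(u_k)$ of holomorphic functions on a plane domain $D$ \emph{wild} if there are points $a_k,b_k$, in a fixed compact subset of $D$, such that $(u_k(a_k))$ is bounded and $u_k(b_k)\to\infty$. No subsequence of a wild sequence is normal. A wild sequence remains wild if uniformly bounded functions are added to it.

A function has a \emph{simple island} over a domain $V$ if it maps some subdomain of $D$ conformally onto $V$. All Jordan domains below are bounded.

\begin{lemma}\label{lemm:ahlfors}
Suppose that $(u_k)$ is wild on $D$.
\begin{enumerate}[label=(\alph*)]
\item If $V_1,\ldots,V_m$ are Jordan domains with pairwise disjoint closures, then for all large $k$ the function $u_k$ has simple islands over all but at most two of them.\label{ahla}
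\item If $D$ is simply connected, the functions $u_k$ have no zeros, and $V$ is a disc with $0\notin\overline V$, then for all large $k$ the function $u_k$ has a simple island over $V$.\label{ahlb}
\end{enumerate}
\end{lemma}
\begin{proof}
Fix three Jordan domains with pairwise disjoint closures. By a theorem of Ahlfors, the holomorphic functions on $D$ with no simple island over any of them form a normal family; see \cite{BAhlfors}. This gives \ref{ahla}. For \ref{ahlb}, apply \ref{ahla} to cube roots of the $u_k$ and the three components of $\{y:y^3\in V\}$.
\end{proof}

\begin{lemma}\label{lemm:arcs}
Suppose that $(u_k)$ is a sequence of entire functions with $\max_{|x|=t}|u_k(x)|\to\infty$ for each $t>1$. Suppose that $Q$ is a finite set, that $a_1,\ldots,a_m\notin Q$ are distinct, and that for each $j$ there are points $a_{j,k}\to a_j$ for which $(u_k(a_{j,k}))_k$ is bounded. Then there are Jordan domains $D_1,\ldots,D_m$, whose closures are pairwise disjoint and avoid $Q$, and a subsequence of $(u_k)$ which is wild on each $D_j$.
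\end{lemma}
\begin{proof}
Choose $m$ distinct circles about the origin, of radii greater than one, which avoid $Q$ and the points $a_j$. Along a subsequence, points of maximum modulus of $u_k$ on the $j$th circle converge to some $b_j$. Join $a_j$ to $b_j$ by pairwise disjoint arcs that avoid $Q$, and take thin neighbourhoods of these arcs.
\end{proof}

Put $f_r(x):=f(rx)/r$. We call $f$ \emph{sparse} if every sequence $r_k\to\infty$ has a subsequence along which $f_{r_k}\to\infty$ locally uniformly outside a finite set. Note that $f$ is sparse if and only if $f/\delta$ is.

\begin{lemma}\label{lemm:sparse}
Suppose that $f$ is not sparse. Then there are a sequence $\rho_k\to\infty$ and seven Jordan domains, with pairwise disjoint closures, on each of which $(f_{\rho_k})$ is wild.
\end{lemma}
\begin{proof}
Take a sequence $\rho_k\to\infty$ for which the definition fails. Given $a_1,\ldots,a_{j-1}$, no subsequence of $(f_{\rho_k})$ tends to infinity locally uniformly away from these points. Hence, along a further subsequence, $f_{\rho_k}$ is bounded at points that converge to a new point $a_j$. After seven steps we apply Lemma~\ref{lemm:arcs}.
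\end{proof}

\subsection{Approximation}
We need two standard results; see \cite[Chapter~IV]{Gaier}. The first is Arakelian's theorem.

\begin{lemma}\label{lemm:approx}
Suppose that $h$ is holomorphic in a neighbourhood of a closed set $Z\subset\C$.
\begin{enumerate}[label=(\alph*)]
\item If the complement of $Z$ in the Riemann sphere is connected, and is locally connected at infinity, then $h$ is a uniform limit on $Z$ of entire functions.\label{appa}
\item If $Z$ is a locally finite union of disjoint closed discs $Z_j$, and $\varepsilon_j>0$, then there is an entire function $g$ with $|g-h|\leq\varepsilon_j$ on $Z_j$, for each $j$.\label{appb}
\end{enumerate}
\end{lemma}

\section{The growth of the iterates}\label{section:growth}
In this section $\phi:B_1\to\C^2$ is holomorphic. For $s\in B_1$ and $0<t<1$, we write
$$
z_n(s):=z_n(\phi(s)),\qquad P_n(s):=\|F^n(\phi(s))\|,\qquad m_n(t):=\max_{|s|\leq t}|z_n(s)|.
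$$
Our first lemma shows that a large oscillation at one time forces growth at the fastest possible rate, in one of the two time directions.

\begin{lemma}\label{lemm:growth}
Suppose that $0<t<t'<1$. Then there is $K\geq 2$, depending only on $t'-t$ and $\delta$, with the following property. If $n\in\Z$, $r\geq R_0$, and there are $s_0,s_1\in\overline{B_t}$ with $P_n(s_0)\leq r$ and $P_n(s_1)\geq Kr$, then either
\begin{equation}\label{fwd}
m_{n+j}(t')\geq 2^{2^j}\mu^j(r), \quad\text{for all } j\geq 0,
\end{equation}
or
\begin{equation}\label{bwd}
m_{n-1-j}(t')\geq 2^{2^j}\mu^j(r), \quad\text{for all } j\geq 0.
\end{equation}
\end{lemma}
\begin{proof}
Let $C$ be the constant in Lemma~\ref{lemm:bohr}. Choose $K\geq 2$ with $K^{1/2}>(2/(t'-t))^C$ and $K^3\geq 2\kappa(1+|\delta|)$. Set
$$
K_j:=K^{2^j},\qquad r_j:=\mu^j(r),\qquad t_j:=t'-2^{-j}(t'-t),
$$
and note that $K_j^{1/2}>(t_{j+1}-t_j)^{-C}$. We construct integers $n_0\in\{n-1,n\}$ and $n_{j+1}=n_j\pm1$ such that
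\begin{equation}\label{walk}
m_{n_j}(t_j)\geq K_jr_j, \qfor j\geq0.
\end{equation}

The hypothesis on $s_1$ provides $n_0$. Suppose that $n_j$ has been chosen. Since $n-1-j\leq n_j\leq n+j$, it follows from \eqref{upper} that $|z_{n_j}(s_0)|\leq r_j$. By Lemma~\ref{lemm:bohr}, the set $z_{n_j}(B_{t_{j+1}})$ contains a circle about the origin of radius at least $K_j^{1/2}r_j$. Hence, by \eqref{Mgrows}, at some point of $B_{t_{j+1}}$ we have
$$
|f(z_{n_j})|\geq K_j^5M(r_j)=\frac{K_j^5r_{j+1}}{2\kappa}\geq(1+|\delta|)K_{j+1}r_{j+1}.
$$
By \eqref{rec}, one of $z_{n_j+1}$ and $z_{n_j-1}$ has modulus at least $K_{j+1}r_{j+1}$ at this point. This defines $n_{j+1}$.

Each $m_i(t')$ is finite, so \eqref{walk} shows that $(n_j)$ is unbounded. If it is unbounded above, then it takes the value $n+j$ at some step $i\geq j$, and \eqref{fwd} follows. If it is unbounded below, we obtain \eqref{bwd} in the same way.
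\end{proof}

Where the iterates are normal, on the other hand, all orbits grow at comparable rates.

\begin{lemma}\label{lemm:harnack}
Suppose that $(F^n\circ\phi)_{n\geq0}$ is normal in $B_1$, and that $0<t<1$. Then there is $L>0$ such that
$$
\log(2+P_n(s))\leq L\log(2+P_n(s')), \qfor s,s'\in\overline{B_t},\ n\geq0.
$$
\end{lemma}
\begin{proof}
By equicontinuity, each point of $\overline{B_t}$ is the centre of a ball $B$ with the following property. For every $n$, one of the homogeneous coordinates $1,z_n,z_{n-1}$, say $u$, satisfies $|u|\geq\frac12\max\{1,P_n\}$ throughout $B$. Then $\log(4|u|)$ is a positive pluriharmonic function on $B$, and is comparable to $\log(2+P_n)$ with absolute constants. The result follows from Harnack's inequality and the compactness of $\overline{B_t}$.
\end{proof}

\begin{proposition}\label{prop:kob}
Suppose that $F$ is a transcendental H\'enon map. Then every component of $\Fat(F)\cap\Fat(F^{-1})$ is Kobayashi hyperbolic.
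\end{proposition}
\begin{proof}
Let $\phi:\D\to\Fat(F)\cap\Fat(F^{-1})$ be holomorphic, and put $R:=\max\{R_0,\|\phi(0)\|\}$. Let $K$ be given by Lemma~\ref{lemm:growth} with $t=1/2$ and $t'=3/4$.

Suppose that $\|\phi(s)\|\geq K\mu(R)$ for some $|s|\leq1/2$. We apply Lemma~\ref{lemm:growth} with $n=0$ and $r=\mu(R)$. For one choice of sign we obtain
$$
\max_{|s|\leq3/4}P_{\pm j}(s)\geq\mu^{j+1}(R), \qfor j\geq0,
$$
whereas $P_{\pm j}(0)\leq\mu^j(R)$, by \eqref{upper}. Since $\log\mu(x)/\log x\to\infty$, this contradicts Lemma~\ref{lemm:harnack} for $F$ or for $\widetilde F$.

Hence $\|\phi'(0)\|\leq2K\mu(R)$, by Cauchy's estimate. The infinitesimal Kobayashi metric is therefore locally bounded below, which is equivalent to hyperbolicity \cite{Royden}.
\end{proof}

\section{Proof of Theorem~\ref{theo:blow}}\label{section:blow}
Let $U$ be an open set that meets $J(F)$. Choose an injective affine map $\phi$ from $B_1\subset\C^2$ into $U$ with $\phi(0)\in J(F)$, and keep the notation of Section~\ref{section:growth}. We first find a point whose orbit lags more than one step behind the fastest growth.

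\begin{lemma}\label{lemm:lag}
There are $n_*\in\N$ and $s_*\in\overline{B_{1/4}}$ such that
\begin{equation}\label{lag}
m_{N-1}(1/2)\geq2^{2^{N-n_*}}\max\{1,|z_N(s_*)|\}, \qfor N\geq n_*.
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be given by Lemma~\ref{lemm:growth} when $t'-t=1/8$, and put $R_1:=\max\{R_0,m_0(1/2)\}$. If $n\geq1$, $r\geq R_1$ and $t'\leq1/2$, then \eqref{bwd} fails for $j=n-1$. In this situation, therefore, Lemma~\ref{lemm:growth} always yields \eqref{fwd}.

Let $\lambda_n:=\max\{R_1,\min_{|s|\leq1/8}P_n(s)\}$. Suppose that $P_n\leq2K\lambda_n$ on $\overline{B_{1/8}}$ for all $n\geq1$. Then the maps $(1,z_n,z_{n-1})/\lambda_n$ are uniformly bounded there, and uniformly bounded away from zero. Thus $(F^n\circ\phi)$ is normal in $B_{1/8}$, contrary to the choice of $\phi$.

So there is $n_1\geq1$ such that, with $r:=2\lambda_{n_1}$, we have $P_{n_1}>Kr$ at some point of $\overline{B_{1/8}}$ and $P_{n_1}<r$ on a non-empty open set $W\subset B_{1/8}$. By \eqref{fwd} and \eqref{upper},
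\begin{equation}\label{ignite}
m_n(1/4)\to\infty \quad\text{and}\quad \frac{\sup_WP_n}{m_n(1/4)}\to0, \quad\text{as } n\to\infty.
\end{equation}
We deduce that
\begin{equation}\label{strict}
\frac{m_n(3/8)}{m_n(1/4)}\to\infty, \quad\text{as } n\to\infty.
\end{equation}
Indeed, otherwise a subsequence of $z_n/m_n(1/4)$ would converge in $B_{3/8}$ to a function that vanishes on $W$ and has maximum modulus one on $\overline{B_{1/4}}$.

If $|z_n|>\max\{1,|z_{n-1}|\}$ on $\overline{B_{1/4}}$ for all large $n$, then $(F^n\circ\phi)$ is again normal near $0$. Hence there are arbitrarily large $n_*$ for which some $s_*\in\overline{B_{1/4}}$ satisfies $|z_{n_*}(s_*)|\leq\max\{1,|z_{n_*-1}(s_*)|\}$. Put $R:=m_{n_*-1}(1/4)$. By \eqref{ignite} and \eqref{strict}, we can choose $n_*\geq2$ so that
$$
R\geq R_1,\qquad \sup_WP_{n_*-1}\leq R,\qquad m_{n_*-1}(3/8)\geq KR.
$$
Lemma~\ref{lemm:growth}, applied at time $n_*-1$, gives $m_{n_*-1+j}(1/2)\geq2^{2^j}\mu^j(R)$ for $j\geq0$. Since $P_{n_*}(s_*)\leq R$, we also have $|z_{n_*+j}(s_*)|\leq\mu^j(R)$. This proves \eqref{lag}.
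\end{proof}

The lag implies that the images of $U$ are spread out at every large scale.

\begin{lemma}\label{lemm:scales}
Suppose that $\rho_k\to\infty$. Then there are integers $N_k\to\infty$ and holomorphic maps $\psi_k:\D\to B_1$ such that $(z_{N_k}\circ\psi_k/\rho_k)$ is wild on $\D$, and $|z_{N_k-1}\circ\psi_k|\leq\rho_k^2$ for all large $k$.
\end{lemma}
\begin{proof}
Put $T_N:=\exp(2^{N/2})$ and $t_N:=1/2+1/(4N)$. For $\rho>0$, let $N$ be the least integer such that $N\geq n_*$ and $m_N(t_N)\geq T_N\rho$. This integer exists by \eqref{lag}, and it tends to infinity with $\rho$.

Suppose that $\rho$ is large. Then $N>n_*$, and so $m_{N-1}(t_{N-1})\leq T_N\rho$. Also $2^{2^{N-n_*}}\geq T_N^2$. It follows from \eqref{lag} that $T_N\leq\rho$ and $|z_N(s_*)|\leq\rho$. In particular, $|z_{N-1}|\leq\rho^2$ on the ball $B:=B_{t_{N-1}}$.

Let $u:=z_N/\rho$, and let $d(s)$ denote the distance from $s$ to $\partial B$. We claim that there are $s,s'\in B$ with
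\begin{equation}\label{pair}
|s'-s|\leq d(s)/2,\qquad |u(s)|\leq1,\qquad |u(s')|>N.
\end{equation}
Suppose not. If $|u(s')|>N$, then $|u|>1$ on the ball of radius $d(s')/3$ about $s'$. Harnack's inequality then gives $|\nabla\log|u||\leq6\log|u|/d$ at $s'$. So the function $h:=\log\max\{N,|u|\}$ has the property that $\log h$ has slope at most $6/d$ everywhere.

We integrate along the segments from $s_*$ to $0$, and from $0$ to a point of $\overline{B_{t_N}}$ at which $|u|\geq T_N$. Since $t_{N-1}-t_N\geq1/(4N^2)$, we obtain
$$
2^{N/2}\leq(4N^2)^{12}\log N.
$$
This is false for large $N$, which proves the claim. For each large $\rho=\rho_k$ we now take $\psi_k(\zeta):=s+2(s'-s)\zeta$, with $s,s'$ as in \eqref{pair}.
\end{proof}

Suppose that $\rho_k\to\infty$ and that $V$ is a Jordan domain. We say that $U$ has \emph{flat graphs over $V$} if there are integers $N_k\to\infty$ and holomorphic maps $g_k:V\to U$ such that
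$$
z_{N_k}(g_k(x))=\rho_kx \quad\text{and}\quad z_{N_k-1}(g_k(x))=o(\rho_k), \quad\text{uniformly for } x\in V.
$$

\begin{lemma}\label{lemm:graphs}
Suppose that $\rho_k\to\infty$. Each of the following holds along a subsequence.
\begin{enumerate}[label=(\alph*)]
\item Given Jordan domains $V_1,\ldots,V_m$ with pairwise disjoint closures, $U$ has flat graphs over all but at most two of them.\label{gra}
\item If $f$ is sparse, and $V$ is a given disc with $0\notin\overline V$, then $U$ has flat graphs over $V$.\label{grb}
\end{enumerate}
\end{lemma}
\begin{proof}
Define $r_k$ by $M(r_k)=\rho_k$, and put $h_k(x):=f(r_kx)/\rho_k$. Then $|h_k|\leq1$ on $\D$, and $\max_{|x|=t}|h_k(x)|\to\infty$ for $t>1$. If $f$ is sparse, we may assume that $f_{r_k}\to\infty$ locally uniformly outside a finite set $Q$. Otherwise we let $Q:=\emptyset$. By Lemma~\ref{lemm:arcs}, we may assume that $(h_k)$ is wild on three Jordan domains whose closures are pairwise disjoint and avoid $Q$.

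Apply Lemma~\ref{lemm:scales} to the sequence $(r_k)$, and then apply Lemma~\ref{lemm:ahlfors}\ref{ahla} to these three domains. Along a subsequence we obtain one of the domains, say $D$, integers $N_k\to\infty$, and holomorphic maps $\gamma_k:D\to U$ with
$$
z_{N_k}(\gamma_k(x))=r_kx \quad\text{and}\quad |z_{N_k-1}(\gamma_k(x))|\leq r_k^2, \qfor x\in D.
$$
Since $r_k^2=o(\rho_k)$, it follows from \eqref{rec} that, uniformly on $D$,
$$
u_k:=\frac{z_{N_k+1}\circ\gamma_k}{\rho_k}=h_k+o(1) \quad\text{and}\quad z_{N_k}\circ\gamma_k=o(\rho_k).
$$
So, if the functions $u_k$ have simple islands over a domain, we obtain flat graphs over it by composing $\gamma_k$ with inverse branches of $u_k$.

Since $(u_k)$ is wild, part \ref{gra} follows from Lemma~\ref{lemm:ahlfors}\ref{ahla}. If $f$ is sparse, then $h_k$ has no zeros in $D$ for large $k$. By Lemma~\ref{lemm:ahlfors}\ref{ahlb}, it has a simple island over a disc slightly larger than $V$. By Rouch\'e's theorem, $u_k$ has a simple island over $V$, which gives \ref{grb}.
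\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:blow}]
We apply Lemma~\ref{lemm:graphs} to $F$ and $U^+$, and to $\widetilde F$ and $\sigma(U^-)$, for a sequence $\rho_k\to\infty$ that is specified below. A flat graph for $F$ gives a map $g_k^+$ into $U^+$, and a flat graph for $\widetilde F$ gives a map $g_k^-$ into $U^-$. By \eqref{rec} these satisfy
\begin{align}
F^{N_k+1}(g_k^+(x))&=\rho_k\big(f_{\rho_k}(x)-\delta a_k(x),\ x\big),\label{j1}\\
F^{-N'_k}(g_k^-(y))&=\rho_k\big(b_k(y),\ y\big),\label{j2}\\
F^{-N'_k-1}(g_k^-(y))&=\rho_k\big(y,\ (f_{\rho_k}(y)-b_k(y))/\delta\big),\label{j3}
\end{align}
where $N_k,N_k'\to\infty$, and the holomorphic functions $a_k$ and $b_k$ tend uniformly to zero. It suffices to find, for large $k$, points $x$ and $y$ for which \eqref{j1} equals \eqref{j2} or \eqref{j3}.

Suppose first that $f$ is sparse. Since $f$ is transcendental, there are $x_k\to\infty$ with $|f(x_k)|\leq1$. Put $\rho_k:=|x_k|$. We may assume that $x_k/\rho_k\to x_*$, and that $f_{\rho_k}\to\infty$ uniformly on a circle $\partial D(x_*,\varepsilon)$ with $\varepsilon<1/2$. By Lemma~\ref{lemm:graphs}\ref{grb}, we may also assume that $g_k^+$ and $g_k^-$ are both defined on $D(x_*,1/2)$.

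The functions $f_{\rho_k}-\delta a_k-b_k$ tend to infinity on the circle, and tend to zero at the points $x_k/\rho_k$ inside it. By the minimum principle they have a zero $x$, for large $k$. With $y=x$, the points \eqref{j1} and \eqref{j2} coincide.

Suppose next that $f$ is not sparse. Take $(\rho_k)$ and Jordan domains $V_1,\ldots,V_7$ from Lemma~\ref{lemm:sparse}, and choose Jordan domains $V_i'\Subset V_i$ on which $(f_{\rho_k})$ is still wild. By Lemma~\ref{lemm:graphs}\ref{gra}, we may assume that there are sets $I^+$ and $I^-$, each of five indices, with maps $g^+_k$ on $V_i$ for each $i\in I^+$ and maps $g_k^-$ on $V_j$ for each $j\in I^-$.

Let $k$ be large. By Lemma~\ref{lemm:ahlfors}\ref{ahla}, for each $i\in I^+$ the function $f_{\rho_k}-\delta a_k$ has a simple island in $V_i'$ over $V_j$, for all but at most two values of $j$. Similarly, for each $j\in I^-$ the function $(f_{\rho_k}-b_k)/\delta$ has a simple island in $V_j'$ over $V_i$, for all but at most two values of $i$. At most $20$ of the $25$ pairs in $I^+\times I^-$ are excluded, so both islands exist for some pair $(i,j)$.

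Let $\omega^+:V_j\to V_i'$ and $\omega^-:V_i\to V_j'$ be the corresponding inverse branches. Then $\omega^-\circ\omega^+$ maps $V_j$ into $V_j'$, and so has a fixed point $y$. With $x=\omega^+(y)$, the points \eqref{j1} and \eqref{j3} both equal $\rho_k(y,x)$.
\end{proof}

\section{Proofs of Theorem~\ref{theo:F} and the corollaries}\label{section:F}
\begin{proof}[Proof of Theorem~\ref{theo:F}]
Let $U^+$ be the interior of $J(F)$, and let $q\in J(F^{-1})$. By Theorem~\ref{theo:blow}, every neighbourhood of $q$ meets one of the sets $F^n(U^+)$. These lie in the closed set $J(F)$, and so $q\in J(F)$. Thus $\Fat(F)\subset\Fat(F^{-1})$, and the result follows from Proposition~\ref{prop:kob}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corr:dich}]
A Kobayashi hyperbolic domain contains no non-constant entire curve, so the first statement follows from Theorem~\ref{theo:F}. If $|\delta|<1$, then every recurrent Fatou component is biholomorphic to $\Sigma\times\C$ for some Riemann surface $\Sigma$, by the classification in \cite[Section~4]{ABFP1}.
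\end{proof}

\begin{proof}[Proof of Corollary~\ref{corr:same}]
Normality in $\PP^2$ implies $\widehat{\C^2}$-normality \cite[Section~2]{ABFP1}. Conversely, let $U$ be a ball centred at a point of $J(F)$, and let $U^+$ be a smaller concentric ball. Since $J(F^{-1})\ne\emptyset$ by \cite{ABFP2}, Theorem~\ref{theo:blow} shows that $F^n(U^+)$ meets a fixed bounded set for infinitely many $n$. However, $\sup_{U^+}\|F^n\|\to\infty$, by \eqref{ignite}. Hence the iterates are not $\widehat{\C^2}$-normal in $U$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{section:main}
Theorem~\ref{theo:F} tells us that we must control a Fatou component in both time directions. We do this by prescribing $f$ approximately on a closed set $E$, and letting $f$ be generic elsewhere.

\subsection{A category argument}
Fix $\delta$, and give the space of entire functions the topology of locally uniform convergence. Suppose that $\X$ is a non-empty closed subset of this space and that $E\subset\C$ is closed. Write $E_R:=E\cup\overline{D(0,R)}$.

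We call $R$ \emph{admissible} if $E_R\ne\C$ and the following holds. For all $g\in\X$, $\zeta\notin E_R$ and $c\in\C$, there is a sequence $(g_i)$ in $\X$ that converges to $g$ uniformly on compact subsets of $E_R$, and to $g(z)+c(z-\zeta)$ uniformly near $\zeta$.

\begin{lemma}\label{lemm:baire}
Suppose that there are arbitrarily large admissible $R$. Then there is a transcendental $f\in\X$ whose H\'enon map $F$ has the following property. Each point of $\Fat(F)$ lies in a ball $V$ such that, for some $R$,
\begin{equation}\label{trapped}
z_n(V)\subset E_R, \quad\text{for all } n\geq0.
\end{equation}
\end{lemma}
\begin{proof}
Let $V$ range over a countable basis of balls in $\C^2$. Let $\mathcal K(V,R)$ be the set of $f\in\X$ for which \eqref{trapped} holds. For $m\in\N$, let $\mathcal G(V,m)$ be the set of $f\in\X$ such that, at some point of $V$, the derivative of some iterate has Fubini--Study norm greater than $m$. This set is open. We claim that the open set
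$$
\mathcal O(V,m):=\mathcal G(V,m)\cup\bigcup_R\operatorname{int}\mathcal K(V,R)
$$
is dense in $\X$.

Consider a basic open set $\mathcal N=\{g\in\X:\max_{|z|\leq R}|g-g_0|<\eta\}$, where $g_0\in\X$ and $R$ is admissible. If $\mathcal N\subset\mathcal K(V,R)$, then $\mathcal N\subset\mathcal O(V,m)$. Otherwise take $g\in\mathcal N\setminus\mathcal K(V,R)$, and let $G$ be its H\'enon map. For this map, let $n\geq0$ be least such that $z_n(V)\not\subset E_R$, and choose $p\in V$ with $\zeta:=z_n(p)\notin E_R$. For $0\leq j<n$ the set $z_j(V)$ is open, and so $z_j(p)$ lies in the interior of $E_R$.

Take $(g_i)$ as in the definition of admissibility, and let $G_i$ be the corresponding H\'enon maps. Then $g_i\in\mathcal N$ for large $i$. Moreover, $G_i^{n+1}(p)\to G^{n+1}(p)$, and
$$
dG_i^{n+1}(p)\to dG^{n+1}(p)+c\,(dz_n(p),0).
$$
Since $dz_n(p)\ne0$, we have $g_i\in\mathcal G(V,m)$ provided that $|c|$, and then $i$, are large enough. This proves the claim.

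For each $d$, the polynomials in $\X$ of degree at most $d$ form a closed set. This set has empty interior. Indeed, if $g$ belongs to it and $c\ne0$, then the functions $g_i$ above converge to $g$ on $\overline{D(0,R)}$ but not near $\zeta$, and so only finitely many of them belong to it.

By Baire's theorem there is a transcendental $f$ that lies in every $\mathcal O(V,m)$. Each point of $\Fat(F)$ lies in a basic ball $V$ on which the Fubini--Study derivatives of the iterates are bounded. Then $f\notin\mathcal G(V,m)$ for some $m$, and \eqref{trapped} follows.
\end{proof}

\subsection{The case $|\delta|>1$}
Write $\lambda:=-\delta=e^\tau$, so that $\operatorname{Re}\tau>0$. Fix $\theta\in(0,\pi)$, and consider the spiral strip
$$
S:=\{\exp(\tau t+iy):t\in\R,\ |y|<\theta\}.
$$
This is a simply connected domain which does not contain $0$, is not dense, and is the interior of its closure. It satisfies $e^{\tau t}S=S$ for $t\in\R$. If $\delta<-1$, we can take $\tau$ to be real, and then $S$ is a sector. Put $\varepsilon:=(|\lambda|-1)/4$, and let
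$$
E:=\{z:\dist(z,S)\leq1\},\qquad \X:=\{f\text{ entire}:|f|\leq\varepsilon\text{ on }E\}.
$$

We check that every $R>0$ is admissible. The complement of $E_R$ is non-empty, and is mapped into itself by $z\mapsto e^{\tau t}z$ for $t\geq0$. So each of its points is joined to infinity, outside $E_R$, by a curve along which the modulus increases. Hence Lemma~\ref{lemm:approx}\ref{appa} applies to $E_R\cup\Delta$, where $\Delta$ is a small closed disc about $\zeta$. We obtain entire functions $h_i$ that are within $\varepsilon/i$ of $0$ on $E_R$, and within $\varepsilon/i$ of $c(z-\zeta)$ on $\Delta$. We can then take $g_i:=(1-1/i)g+h_i$.

Let $f$ be given by Lemma~\ref{lemm:baire}. We first construct an invariant domain in $\Fat(F)$. For $(X,Y)\in\C^2$, put $y_{2k}:=\lambda^kX$ and $y_{2k-1}:=\lambda^kY$, for $k\in\Z$. If $e=(e_n)$ is a bounded sequence, then $z_n=y_n+e_n$ solves \eqref{rec} if and only if
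\begin{equation}\label{shadow}
e_n=-\sum_{j\geq0}\lambda^{-1-j}f(y_{n+1+2j}+e_{n+1+2j}),\quad\text{for all } n.
\end{equation}

Suppose that $(X,Y)\in S\times S$, so that every $y_n$ lies in $S$. At points within distance $1/4$ of $S$ we have $|f|\leq\varepsilon$ and $|f'|\leq4\varepsilon/3$. The right-hand side of \eqref{shadow} therefore defines a contraction, with constant $1/3$, of the closed ball of radius $1/4$ in $\ell^\infty(\Z)$. Its fixed point depends holomorphically on $(X,Y)$. Define
$$
\Psi(X,Y):=(X+e_0,Y+e_{-1}).
$$
Then $F(\Psi(X,Y))=\Psi(\lambda Y,X)$, and $\lambda^{-k}F^{2k}\circ\Psi$ converges to the identity. So $\Psi$ maps $S\times S$ biholomorphically onto an invariant domain $\Omega$, and $\Omega$ is biholomorphic to the bidisc. In $\PP^2$, the even and odd iterates composed with $\Psi$ converge locally uniformly to $[0:X:Y]$ and $[0:\lambda Y:X]$ respectively. Hence $\Omega\subset\Fat(F)$.

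Conversely, suppose that a ball $V$ satisfies \eqref{trapped}. Since $f$ is bounded on $E_R$, it follows from \eqref{rec} that
$$
(X,Y):=\lim_{k\to\infty}\lambda^{-k}F^{2k}
$$
exists uniformly on $V$. It also follows that the differences $e_n:=z_n-y_n$ are bounded and satisfy \eqref{shadow}, for $n\geq0$. The map $(X,Y)$ has Jacobian one, and so is open.

Since $z_{2k}\in E_R$, the quantity $\dist(y_{2k},S)=|\lambda|^k\dist(X,S)$ is bounded. Thus $X\in\overline S$, and similarly $Y\in\overline S$. By openness, $(X,Y)$ maps $V$ into $S\times S$.

Now fix $p\in V$. Then $z_n(p)\to\infty$, so $z_n(p)\in E$ for all large $n$, and \eqref{shadow} shows that $|e_n|\leq1/4$ for all large $n$. The right-hand side of \eqref{shadow} involves only later indices, so the contraction argument applies equally to tails of sequences. By uniqueness, the orbit of $p$ eventually agrees with that of $\Psi(X(p),Y(p))$. Since $F$ is injective, $p\in\Omega$.

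We have shown that $\Fat(F)=\Omega$. Every point of $\Omega$ is within distance $1/4$ of $S\times S$, and so $J(F)$ contains the non-empty open set $\{(z,w):\dist(z,S)>1/4\}$. This proves the theorem when $|\delta|>1$.

\subsection{The case $|\delta|=1$}
Here $\delta\ne1$, so we can fix $A\geq10$ with $A^2|\delta-1|\geq6$. Put
$$
x_j:=\begin{cases}A^{2j+2},&j\geq0,\\ A^{1-2j},&j<0,\end{cases}
\qquad c_j:=x_{j+1}+\delta x_{j-1},\qquad \varepsilon_j:=\frac{2^{-|j|}}{12}.
$$
Then $\sum_j\varepsilon_j=1/4$. Let $\ell_j:=1+\sum_{i>j}\varepsilon_i$, so that $1<\ell_j<5/4$. Let $D_j$ be the closed disc with centre $x_j$, and with radius $\ell_j$ if $j\geq0$ and radius $3$ if $j<0$. Set $E:=\bigcup_jD_j$ and, for a fixed $a\in\C$,
$$
\X:=\{f\text{ entire}:f(0)=0,\ f'(0)=a,\ |f-c_j|\leq\varepsilon_j\text{ on }D_j\text{ for }j\in\Z\}.
$$

By Lemma~\ref{lemm:approx}\ref{appb}, there is $f_0(z)=az+z^2h(z)$, with $h$ entire, such that $|f_0-c_j|\leq\varepsilon_j/2$ on each $D_j$. In particular $\X\ne\emptyset$. We check that $R$ is admissible whenever the circle $\{|z|=R\}$ misses $E$. By the same lemma there are entire functions $h_i$ such that $|z^2h_i|\leq\varepsilon_j/(2i)$ on each $D_j$, $z^2h_i\to0$ on $\overline{D(0,R)}$, and $z^2h_i\to c(z-\zeta)$ near $\zeta$. We can then take $g_i:=(1-1/i)g+f_0/i+z^2h_i$.

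Let $f$ be given by Lemma~\ref{lemm:baire}. Since $|\delta|=1$, it follows from \eqref{rec} that, along any orbit,
\begin{equation}\label{drift}
\big|\,|z_{n+1}-x_{j+1}|-|z_{n-1}-x_{j-1}|\,\big|\leq\varepsilon_j,\quad\text{whenever } z_n\in D_j.
\end{equation}
Consider the open sets
\begin{align*}
W&:=\{(z,w):|z-x_0|<1/2,\ |w-x_{-1}|<1/2\},\\
U&:=\{(z,w):3/2<|z-x_0|<2,\ |w-x_{-1}|<2\}.
\end{align*}
By \eqref{drift} and induction, $|z_n-x_n|<3/4$ on $W$ for $n\geq0$. Hence $F^n\to[0:1:0]$ uniformly on $W$, in the homogeneous coordinates $[1:z:w]$, and so $W\subset\Fat(F)$. In the same way,
\begin{equation}\label{past}
|z_n-x_n|<3\text{ on }U, \qfor n\leq0.
\end{equation}
In particular, the sets $F^n(U)$, for $n\in\Z$, are pairwise disjoint. We shall show that $U\subset J(F)$.

For $k\in\Z$, define the compact set
$$
T_k:=\{p:|z_n(p)-x_{n+k}|\leq\ell_{n+k}\text{ for all }n\in\Z\}.
$$
We claim that if $z_n(p)\in E_R$ for all $n\geq0$, and the forward orbit of $p$ is unbounded, then $p$ lies in some $T_k$.

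Consider the first time at which $|z_n(p)|$ exceeds a large radius whose circle misses $E$. This gives $n\geq1$ and $j$ such that
\begin{equation}\label{record}
z_n\in D_j,\qquad |z_{n-1}|\leq x_j,\qquad x_j>\max\{R,A^3\}.
\end{equation}
Put $y:=A^2x_j$. Then $y=x_{j+1}$ if $j>0$, and $y=x_{j-1}$ if $j<0$. By \eqref{rec},
$$
|z_{n+1}-y|\leq3x_j\ \text{ if }j>0,\qquad |z_{n+1}-\delta y|\leq3x_j\ \text{ if }j<0.
$$
In both cases $|z_{n+1}|$ is within $3y/100$ of $y$. Since $z_{n+1}\in E_R$, it must lie in the disc of $E$ centred at $y$. If $j<0$ this is impossible, because $|z_{n+1}-y|\geq(A^2|\delta-1|-3)x_j>3$.

Thus $j>0$ and $z_{n+1}\in D_{j+1}$, and \eqref{record} holds with $n+1$ and $j+1$ in place of $n$ and $j$. By induction, $z_{n+i}\in D_{j+i}$ for all $i\geq0$. Since $\ell_{i+1}+\varepsilon_i\leq\ell_{i-1}$, a backward induction using \eqref{drift} now gives $p\in T_{j-n}$. This proves the claim.

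No $T_k$ meets $U$. For $k\ne0$ this follows from \eqref{past}, and for $k=0$ it holds because $\ell_0<3/2$.

Suppose that $U$ meets $\Fat(F)$. By Lemma~\ref{lemm:baire} and the claim, there is a non-empty open subset of $U$ in which every point has a bounded forward orbit. So there is a set $Z\subset U$ of positive volume whose forward images all lie in one bounded set. These images are pairwise disjoint, and have equal volumes since $|\delta|=1$. This is a contradiction, and so $U\subset J(F)$.

Let $\Omega$ be the Fatou component that contains $W$. By normality and Hurwitz's theorem, every orbit in $\Omega$ tends to infinity. So $\Omega\subset\bigcup_kT_k$, by Lemma~\ref{lemm:baire} and the claim. The sets $T_k$ are compact, pairwise disjoint and locally finite, and $F(T_k)=T_{k+1}$. Hence $\Omega$ lies in just one of them, and is bounded and wandering.

Finally, suppose that $\delta$ is Diophantine; it remains to choose $a$. For $|\alpha|=1$ put $\beta:=\delta/\alpha$. If $i,j\geq0$ and $i+j\geq2$, then each of $\alpha^i\beta^j/\alpha$ and $\alpha^i\beta^j/\beta$ has the form $\alpha^m\delta^l$, with $(m,l)\ne(0,0)$ and $|m|,|l|\leq i+j+1$. We use the Diophantine condition when $m=0$, and the Borel--Cantelli lemma when $m\ne0$. This shows that, for almost every $\alpha$, we have $\alpha\ne\beta$ and there are $c,\nu>0$ such that
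$$
\min\{|\alpha^i\beta^j-\alpha|,\ |\alpha^i\beta^j-\beta|\}\geq c(i+j)^{-\nu},\qfor i+j\geq2.
$$
Fix such an $\alpha$, and take $a:=\alpha+\beta$. Then the origin is a fixed point of $F$ with eigenvalues $\alpha$ and $\beta$. By Siegel's linearisation theorem in several variables (see \cite{Poschel}), the displayed condition implies that $F$ is holomorphically conjugate near the origin to $(z,w)\mapsto(\alpha z,\beta w)$. This completes the proof of Theorem~\ref{theo:main}. \qed

\begin{thebibliography}{99}

\bibitem{ABFP1}
{\sc Arosio, L., Benini, A.~M., Forn{\ae}ss, J.~E., and Peters, H.}
Dynamics of transcendental H\'enon maps.
{\em Math. Ann. 373} (2019), 853--894. arXiv:1705.09183.

\bibitem{ABFP2}
{\sc Arosio, L., Benini, A.~M., Forn{\ae}ss, J.~E., and Peters, H.}
Dynamics of transcendental H\'enon maps-II.
{\em Math. Ann. 385} (2023), 975--999. arXiv:1905.11557.

\bibitem{ABFP3}
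{\sc Arosio, L., Benini, A.~M., Forn{\ae}ss, J.~E., and Peters, H.}
Dynamics of transcendental H\'enon maps III: infinite entropy.
{\em J. Mod. Dyn. 17} (2021), 465--479. arXiv:2102.05479.

\bibitem{BS1}
{\sc Bedford, E., and Smillie, J.}
Polynomial diffeomorphisms of $\C^2$: currents, equilibrium measure and hyperbolicity.
{\em Invent. Math. 103} (1991), 69--99.

\bibitem{BS2}
{\sc Bedford, E., and Smillie, J.}
Polynomial diffeomorphisms of $\C^2$. II. Stable manifolds and recurrence.
{\em J. Amer. Math. Soc. 4} (1991), 657--679.

\bibitem{BBS}
{\sc Beltrami, V., Benini, A.~M., and Saracco, A.}
Escaping Fatou components with disjoint hyperbolic limit sets.
arXiv:2308.05529 (2023).

\bibitem{BSZ}
{\sc Benini, A.~M., Saracco, A., and Zedda, M.}
Invariant escaping Fatou components with two rank-one limit functions for automorphisms of $\C^2$.
{\em Ergodic Theory Dynam. Systems 43} (2023), 401--416.

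\bibitem{Bsurvey}
{\sc Bergweiler, W.}
Iteration of meromorphic functions.
{\em Bull. Amer. Math. Soc. (N.S.) 29} (1993), 151--188.

\bibitem{BAhlfors}
{\sc Bergweiler, W.}
A new proof of the Ahlfors five islands theorem.
{\em J. Anal. Math. 76} (1998), 337--347.

\bibitem{BN}
{\sc Bergweiler, W., and Nicks, D.~A.}
Foundations for an iteration theory of entire quasiregular maps.
{\em Israel J. Math. 201} (2014), 147--184.

\bibitem{FS}
{\sc Forn{\ae}ss, J.~E., and Sibony, N.}
Holomorphic symplectomorphisms in $\C^{2p}$.
{\em Duke Math. J. 82} (1996), 635--655.

\bibitem{Gaier}
{\sc Gaier, D.}
{\em Lectures on complex approximation}.
Birkh\"auser, Boston, 1987.

\bibitem{Hayman}
{\sc Hayman, W.~K.}
Some applications of the transfinite diameter to the theory of functions.
{\em J. Analyse Math. 1} (1951), 155--179.

\bibitem{NS}
{\sc Nicks, D.~A., and Sixsmith, D.~J.}
The dynamics of quasiregular maps of punctured space.
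{\em Indiana Univ. Math. J. 68} (2019), 323--352. arXiv:1607.06649.

\bibitem{PVW}
{\sc Peters, H., Vivas, L.~R., and Wold, E.~F.}
Attracting basins of volume preserving automorphisms of $\C^k$.
{\em Internat. J. Math. 19} (2008), 801--810.

\bibitem{Poschel}
{\sc P\"oschel, J.}
On invariant manifolds of complex analytic mappings near fixed points.
{\em Exposition. Math. 4} (1986), 97--109.

\bibitem{Royden}
{\sc Royden, H.~L.}
Remarks on the Kobayashi metric.
In {\em Several complex variables II}, vol.~185 of {\em Lecture Notes in Mathematics}. Springer, Berlin, 1971, pp.~125--137.

\end{thebibliography}

\end{document}
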